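\documentclass[fleqn,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\K}{\mathcal K}
\newcommand*{\A}{\mathcal A}
\newcommand*{\F}{\mathcal F}
\newcommand*{\Sl}{\mathcal S}
\newcommand*{\X}{\mathcal X}
\newcommand*{\RR}{\mathcal L}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\ag}{ag}
\DeclareMathOperator{\Hb}{H}
\DeclareMathOperator{\Ev}{E}

\begin{document}

\title{\Large\textbf{The Size of Armstrong Relations for Random Key Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An Armstrong relation for an antichain $\K$ on $n$ attributes is a table whose minimal keys
are exactly the members of $\K$. Let $N=\binom{n}{\lfloor n/2\rfloor}$.
Bounds from the early 1980s place the minimum number of rows for a typical $\K$
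between the orders $N/n^2$ and $N$.
We close this gap: almost all key systems need $\Theta(N/n^2)=\Theta(2^n/n^{5/2})$ rows.

We also determine the effect of the domain size.
If every attribute may take only $q$ values, where $q$ is at least an absolute constant,
then the minimum is
\begin{equation*}
  \Theta(1)\cdot\frac{N}{n\cdot\min(n,\log_2 q)}
\end{equation*}
for almost all key systems. If $q\to\infty$ and $q=2^{o(n)}$, the leading factor is $2+o(1)$.
The upper bound on the order of magnitude holds for every key system
whose minimal keys and antikeys lie in the central layers of the Boolean lattice.

The construction uses algebraic geometry codes with exponentially many nearest neighbors.
They let each row choose among exponentially many random hypergraphs of agree sets.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A key of a relational table is a set of columns that distinguishes all of its rows.
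The minimal keys form an antichain, and every non-empty antichain arises in this
way~\cite{Armstrong,Demetrovics}.
A table with prescribed minimal keys is called an \emph{Armstrong relation}
or a \emph{matrix representation} of the key system.
Such tables serve as examples in schema design~\cite{MannilaRaiha},
and the smallest possible number of rows is a standard measure for the complexity of the system.

Let $n$ be the number of columns and $N=\binom{n}{\lfloor n/2\rfloor}$.
Demetrovics and Gyepesi~\cite{DG} showed that $N+1$ rows always suffice
and that about $N/n^2$ can be necessary.
Beeri, Dowd, Fagin, and Statman~\cite{BDFS} proved bounds of the same two orders
for functional dependencies.
The upper bound spends one row on each maximal non-key.
The lower bound compares the number of tables with the number of antichains,
so it applies to almost all key systems.
For those, the standard construction uses about $N/2$ rows.
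To our knowledge, it has remained open where in this range the typical size lies.

We show that the counting bound has the correct order.
For almost all key systems, there is a table in which an average row
accounts for $\Omega(n^2)$ maximal non-keys.
The result extends to attributes with only $q$ values.
From a constant $q$ onward, the minimum size decreases like $N/(n\log_2 q)$,
until $q$ is exponential in $n$.
A further increase of the domain gains at most a constant factor.
Between these two extremes we also find the leading constant, which is $2$.
Our results concern typical key systems and those confined to the central layers.
We make no claim about the hardest among all key systems.

The main tool is a partly filled table, the \emph{frame}.
Some of its rows have many empty blocks of cells.
Each way to fill a block makes the row agree with certain other rows
on sets of about $n/2$ columns.
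These sets form a random hypergraph, and there are exponentially many fillings to choose from.
We can therefore afford to insist that all edges of the chosen hypergraph are maximal non-keys.
With a suitable bias toward the sets not yet represented,
almost all of the information in the block is put to use.

\subparagraph*{Related Work.}

Minimum representations have mostly been studied for specific key systems.
Demetrovics, F\"uredi, and Katona~\cite{DFK} and F\"uredi~\cite{Furedi}
treated the case that all sets of one cardinality are the minimal keys.
Katona and Tichler~\cite{KT} gave explicit systems that need
$2^{n(1-O(\log\log n/\log n))}$ rows.
Work on bounded domains has concentrated on the existence question for the uniform
systems, under the name of Armstrong codes~\cite{SaliSchewe,KSS,SaliSzekely,CZZ}.
Our Lemma~\ref{lem:glue} follows the idea of Sali and Sz\'ekely~\cite{SaliSzekely}
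to place pairs of rows at random.
On its own, that idea gives a representation of a typical system
over a bounded domain with $\Theta(N)$ rows.

The structure of a typical antichain was determined by Korshunov~\cite{Korshunov}
and Sapozhenko~\cite{Sapozhenko}.
Jenssen, Malekshahian, and Park~\cite{JMP} give a modern treatment.
Ashikhmin, Barg, and Vl\u adu\c t~\cite{ABV} found linear codes
with exponentially many words of minimum weight.
Building on the locally dense codes of Dumer, Micciancio, and Sudan~\cite{DMS},
Karthik and Manurangsi~\cite{KM} combined such a code with one of its cosets
to prove the hardness of closest pair problems.
Lemma~\ref{lem:code} is their construction with the parameters we need.
We select the fillings by rejection sampling, as is done in channel simulation~\cite{HJMR},
and we cover the maximal non-keys in many small random steps,
in the spirit of R\"odl's nibble~\cite{Rodl}.

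\subparagraph*{Outline.}

Section~\ref{sec:main} defines the random models and states the theorems.
Section~\ref{sec:prelims} collects the facts we use.
The frame is built in Section~\ref{sec:frame},
and Section~\ref{sec:cover} uses it to cover a family of sets of one cardinality.
The theorems are proven in Section~\ref{sec:size}.
Section~\ref{sec:conclusion} lists some remaining questions.

\section{Model and Main Results}
\label{sec:main}

A \emph{relation} with domain size $q$ is a finite set $R\subseteq[q]^n$ of \emph{rows}.
We allow $q=\infty$.
The \emph{agree set} of two different rows is $\ag(u,v)=\{i\in[n]\mid u_i=v_i\}$.
A set of columns is a \emph{key} of $R$ if it is contained in no agree set.

A \emph{key system} is a non-empty antichain $\K$ of subsets of $[n]$.
Its \emph{antikeys} are the maximal sets that contain no member of $\K$.
A relation \emph{represents} $\K$ if its minimal keys are the members of $\K$.
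Let $s_q(\K)$ be the minimum number of rows of such a relation with domain size $q$,
or $\infty$ if there is none.
Throughout, $\log$ is the binary logarithm and
\begin{equation*}
  N=\binom{n}{\lfloor n/2\rfloor},\qquad
  \ell=\min(n,\log q),\qquad
  I=\{\lfloor n/2\rfloor-1,\dots,\lceil n/2\rceil+1\}.
\end{equation*}
We call $\K$ \emph{central} if the cardinalities of its members and of its antikeys all lie in $I$.

Let $\K_n$ be drawn uniformly from all key systems on $[n]$.
An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.
The first theorem gives the order of magnitude.

\begin{theorem}
\label{thm:order}
There are absolute constants $q_0$ and $C$ such that the following statements hold.
\begin{enumerate}[\textup{(}i\textup{)}]
\item If $n$ is sufficiently large, every central key system $\K$ satisfies
  \begin{equation*}
    s_q(\K)\le C\cdot\frac{N}{n\,\ell}\qquad\text{for all } q_0\le q\le\infty.
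  \end{equation*}
\item With high probability, $\K_n$ is central and
  \begin{equation*}
    s_q(\K_n)\ge(2-o(1))\cdot\frac{N}{n\,(\ell+4)}\qquad\text{for all } 2\le q\le\infty.
  \end{equation*}
\end{enumerate}
In particular, $s_\infty(\K_n)=\Theta(N/n^2)=\Theta(2^n/n^{5/2})$ with high probability.
\end{theorem}

The lower bound is tight up to lower-order terms if the domain is large but not too large.

\begin{theorem}
\label{thm:constant}
For every $\delta>0$, there are $q_1$ and $c>0$ such that, with high probability,
\begin{equation*}
  (2-\delta)\,\frac{N}{n\log q}\le s_q(\K_n)\le(2+\delta)\,\frac{N}{n\log q}
  \qquad\text{for all } q_1\le q\le 2^{cn}.
\end{equation*}
\end{theorem}

In both theorems, $N$ plays the role of the entropy of the key system.
A second model makes this visible.
Fix $0<p<1$ and let $\F_{n,p}$ contain each subset of $[n]$ of cardinality $\lfloor n/2\rfloor$
independently with probability $p$.
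Let $\K_{n,p}$ be the key system with antikeys $\F_{n,p}$,
and let $\Hb(p)=-p\log p-(1-p)\log(1-p)$.

This model also defines a system of functional dependencies.
A relation \emph{satisfies} $Z\to i$ if every agree set that contains $Z$ also contains $i$.
Let $\Sigma_{n,p}$ consist of those $Z\to i$ for which every member of $\F_{n,p}$
that contains $Z$ also contains $i$.

\begin{theorem}
\label{thm:binomial}
Theorem~\ref{thm:order}~(ii) and Theorem~\ref{thm:constant} hold for $\K_{n,p}$
with the leading constant $2$ replaced by $2\Hb(p)$.
With high probability, these bounds and that of Theorem~\ref{thm:order}~(i) also hold
for the smallest relation that satisfies exactly the dependencies in $\Sigma_{n,p}$.
\end{theorem}

\section{Preliminaries and Notation}
\label{sec:prelims}

\subparagraph*{Agree Sets.}

A relation represents $\K$ if and only if its maximal agree sets are the antikeys of $\K$.
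For $k\in I$, we say that a relation \emph{realizes} a family $\F\subseteq\binom{[n]}{k}$
if every member of $\F$ is an agree set and all other agree sets have at most $k-4$ elements.
Since $k-4<\min I$, these other sets contain no member of a central key system.
Relations can be merged without enlarging the domain.

\begin{lemma}
\label{lem:glue}
Let $512\le q<\infty$, and let $R_1,\dots,R_s\subseteq[q]^n$ have $m\le 2^n$ rows in total.
There is a relation $R\subseteq[q]^n$ with $m$ rows that has all agree sets of the $R_j$
and whose other agree sets have fewer than $n/3$ elements.
\end{lemma}

\begin{proof}
Apply an independent uniform permutation of $[q]$ to each column of each $R_j$,
and take the union. This preserves the agree sets within $R_j$.
Two rows from different relations agree in each column independently with probability $1/q$.
They agree in at least $n/3$ columns with probability at most $2^nq^{-n/3}\le2^{-2n}$,
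and there are fewer than $2^{2n}$ pairs of rows.
\end{proof}

\subparagraph*{Antichains.}

We need a weak form of the structure theorem for random antichains.

\begin{lemma}[Korshunov~\cite{Korshunov}, Sapozhenko~\cite{Sapozhenko}, see also~\cite{JMP}]
\label{lem:korshunov}
With high probability, a uniformly random antichain of subsets of $[n]$
has the following properties.
\begin{enumerate}[\textup{(}i\textup{)}]
\item The cardinalities of all its members lie in $I$.
\item For some $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$,
  all but at most $2^{2n/3}$ members have cardinality $k$.
\end{enumerate}
\end{lemma}

Passing to the antikeys is a bijection from the key systems
to the antichains other than $\{[n]\}$.
The lemma thus applies to both $\K_n$ and its family of antikeys.
In particular, $\K_n$ is central with high probability.
The non-empty subfamilies of a middle layer show that there are at least $2^N-1$ key systems.

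\subparagraph*{Function Fields.}

For every $h\in\{32,32^2,\dots\}$, the tower of Garcia and Stichtenoth~\cite{GS}
contains a function field over $\mathbb F_{1024}$ of genus at most $h$
with at least $31h$ rational places.
By the Hasse--Weil theorem, it has at most $33^{2h}\le2^{11h}$ divisor classes of any given degree.
We write $\RR(D)$ for the Riemann--Roch space of a divisor $D$
and use the following standard facts~\cite{Stichtenoth}.
If $\deg D<0$, then $\RR(D)=\{0\}$, and otherwise $\dim\RR(D)\le\deg D+1$.
For a rational place $P$, the codimension of $\RR(D-P)$ in $\RR(D)$ is at most $1$.
Every divisor class has a member whose support avoids a given finite set of places.

\subparagraph*{Sampling.}

Besides the usual Chernoff bounds, we use McDiarmid's inequality~\cite{McDiarmid}.
If a function $f$ of $N$ independent variables changes by at most $d$ when one variable is changed,
then $f\ge\Ev[f]+x$ has probability at most $\exp(-2x^2/(Nd^2))$ for all $x>0$.

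Let $\Sl$ be a set of size $\Delta$ and $0<\lambda\le1/L$.
A \emph{$(\lambda,L)$-menu} on $\Sl$ is a random list of $L$ disjoint subsets, the \emph{options}.
Each element of $\Sl$, independently of the others, joins any given option with probability $\lambda$
and joins none with probability $1-L\lambda$.
Let $P_\lambda$ be the distribution of a single option.

\begin{lemma}
\label{lem:sampling}
Let $\Gamma\ge1$. Let $P$ be a distribution on the subsets of $\Sl$ under which the sets $T$ with
$P(T)>\Gamma\, P_\lambda(T)$ have total probability $\eta\le1/2$.
There is a randomized rule that, given a $(\lambda,L)$-menu,
outputs a set with distribution exactly $P$.
The probability that this set is not one of the options is at most
\begin{equation*}
  \eta+e^{-L/(2\Gamma)}+\Delta L^2\lambda^2.
\end{equation*}
\end{lemma}

\begin{proof}
It suffices to couple the menu with a sample from $P$.
The rule is then the conditional distribution of the sample given the menu.

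First replace the menu by $L$ independent samples from $P_\lambda$.
For one element of $\Sl$, the two distributions of the set of options it joins
have total variation distance $L\lambda\,(1-(1-\lambda)^{L-1})\le L^2\lambda^2$.
So the two lists can be coupled to differ with probability at most $\Delta L^2\lambda^2$.

Let $E$ be the collection of sets $T$ with $P(T)\le\Gamma P_\lambda(T)$.
Accept each sample $T$ with probability $P(T)/(\Gamma P_\lambda(T))$ if $T\in E$,
and reject it otherwise.
A sample is accepted with probability $(1-\eta)/\Gamma$,
and it then has distribution $P(\,\cdot\mid E)$.
Let $T'$ be the first accepted sample.
If there is none, which has probability at most $e^{-L/(2\Gamma)}$,
let $T'$ be a fresh sample from $P(\,\cdot\mid E)$.
Output $T'$ with probability $1-\eta$,
and otherwise output a fresh sample from $P$ conditioned on the complement of $E$.
\end{proof}

\section{The Frame}
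\label{sec:frame}

In this section, we build a table in which the filling of a block of cells
amounts to the selection of an option from a menu of agree sets.
We need two kinds of rows.
Rows of the same kind must be far apart,
while each row of the second kind has exponentially many nearest neighbors of the first.
We obtain them from a code and then add the remaining columns.

\subsection{Codes with Many Nearest Neighbors}

The following construction goes back to~\cite{ABV,KM}.
We include the proof because we need specific parameters.

\begin{lemma}
\label{lem:code}
For every $h\in\{32,32^2,\dots\}$, there are disjoint sets $U,V\subseteq\mathbb F_{1024}^{30h}$
with $|U|=|V|\le2^{150h}$ and a family $\X\subseteq\binom{[30h]}{15h}$ with $|\X|\ge2^{8h}$
such that the following statements hold.
\begin{enumerate}[\textup{(}i\textup{)}]
\item Two different words of $U$ agree in at most $14h$ positions. The same is true for $V$.
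\item Any $u\in U$ and $v\in V$ agree in at most $15h$ positions.
  We call them \emph{neighbors} if equality holds.
\item For every $v\in V$, the map $u\mapsto\ag(u,v)$ is a bijection from the neighbors of $v$ to $\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the function field from Section~\ref{sec:prelims}
and distinct rational places $P_0,P_1,\dots,P_{30h}$.
For $X\subseteq[30h]$, let $D_X=\sum_{i\in X}P_i$.
There are $\binom{30h}{15h}\ge2^{29h}$ sets $X$ of size $15h$.
For at least $2^{18h}$ of them, $D_X$ lies in one common divisor class.
Choose $D$ in this class with support disjoint from $P_0,\dots,P_{30h}$.
For each of these sets $X$, there is a function $f_X\in\RR(D)$ with principal divisor $D_X-D$.
Among $P_1,\dots,P_{30h}$, it vanishes exactly at the places indexed by $X$.

The subspace $W=\RR(D-hP_0)$ has at most $2^{10h}$ cosets in $\RR(D)$,
so one coset $W'$ contains at least $2^{8h}$ of the $f_X$.
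Let $U$ and $V$ consist of the evaluations at $P_1,\dots,P_{30h}$
of the functions in $W$ and $W'$, respectively.

A function in $\RR(D)$ that vanishes on $X$ lies in $\RR(D-D_X)$.
If it is non-zero, then $|X|\le\deg D=15h$.
In the same way, a non-zero function in $W$ vanishes at no more than $14h$ evaluation places.
Hence the evaluation is injective, and $W'\ne W$ because no $f_X$ is in $W$.
Taking differences of words gives (i) and (ii).
Moreover, $|U|=|V|\le1024^{14h+1}\le2^{150h}$.

Let $\X$ consist of all sets of size $15h$ that are the zero set of a word in $V$.
Then $|\X|\ge2^{8h}$.
As $u$ ranges over $U$, the difference $v-u$ ranges over $V$, so the map in (iii) has image $\X$.
It is injective by (i).
\end{proof}

\subsection{Slots and Menus}

The next lemma contains everything that the later sections need to know about the construction.

\begin{lemma}
\label{lem:frame}
For every $0<\eps<1/2$, there are $q_\eps\ge1024$ and $0<c_\eps\le1$ such that the following holds
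for all sufficiently large $n$, all $k\in I$, and all $q_\eps\le q\le2^{c_\eps n}$.
There are positive integers $h=\Theta(\eps n)$, $M$, $r$, $L$, and $\Delta$ with
\begin{equation}
\label{eq:parameters}
  2^{h/2}\le L\le2^{2h},\qquad \Delta\ge2^{8h},\qquad r\log L\ge(1-\eps)\,\frac n2\log q,
\end{equation}
and there are $Mr$ pairwise disjoint subfamilies of $\binom{[n]}{k}$ of size $\Delta$,
the \emph{slots}, with the following properties.
\begin{enumerate}[\textup{(}i\textup{)}]
\item Some set $B$ with $|B|\ge k/2$ is contained in all members of all slots.
  Different members $A,A'$ of the same slot satisfy $|A\setminus A'|\ge h$.
\item For every $0<\lambda\le n^2/\Delta$, there is a random experiment that equips each slot
  with a $(\lambda,L)$-menu and determines an integer $M'\ge0$ with $\Ev[M']\le2^{-h}M$.
  For every outcome and every selection of at most one option from each menu,
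  some relation in $[q]^n$ with $M+M'$ rows realizes the union of the selected options.
\end{enumerate}
\end{lemma}

We do not claim that the menus of different slots are independent.

\begin{proof}
\emph{Parameters.}
Let $h$ be the largest power of $32$ that is at most $\eps n/10^5$.
Take $U$, $V$, and $\X$ from Lemma~\ref{lem:code}, and put $M=|V|$ and $\Delta=|\X|$.
Let $b$ be the largest multiple of $4$ with $b\log q\le2h$.
We choose $c_\eps$ so small that $b\ge20/\eps$.
Then $b\log q\ge h$ by the maximality of $b$, and $b\le h$.

We divide the columns into
\begin{itemize}
\item the \emph{base} $B$ of $k-6150h-b\ge k/2$ columns,
\item the \emph{code part} of $12000h$ columns,
\item the \emph{address part} of $300h$ columns, and
\item the remaining $n-k-6150h+b$ \emph{free} columns.
\end{itemize}
The free columns are split into \emph{blocks} $B_1,\dots,B_r$ of size $b$,
with fewer than $b$ columns left over. Thus $rb>n-k-6150h\ge(1-\eps/2)\,n/2$.

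We also split the free columns into groups of four, possibly with one shorter group,
such that each block is a union of groups.
A \emph{tag} assigns an element of $[t]$ to each free column and is constant on each group.
Two random tags agree on at least $25h$ groups with probability at most $2^nt^{-25h}$,
and $U\cup V$ has at most $2^{300h+2}$ pairs.
For a suitable constant $t=t(\eps)$, we can therefore give a tag to every word of $U\cup V$
such that any two of the tags agree in at most $100h$ columns.

Let $Q=\lfloor q/t\rfloor-2$.
The entries of the free columns are pairs consisting of a tag symbol from $[t]$
and a \emph{value} from $[Q]\cup\{\bot_U,\bot_V\}$. These are at most $q$ symbols.
A Hamming ball of radius $3$ in $[Q]^b$ has at most $2^bQ^3$ points.
A greedy choice thus gives a code $\mathcal C\subseteq[Q]^b$ of minimum distance at least $4$
and size $L\ge Q^{b-3}/2^b$.
If $q_\eps$ is large enough, then $Q\ge q/(2t)$ and
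\begin{equation*}
  \log L\ge(b-3)\log q-b\log(4t)\ge(1-\eps/2)\,b\log q.
\end{equation*}
Together with $L\le q^b\le2^{2h}$, this proves~(\ref{eq:parameters}).

A \emph{pattern} is a filling of one block whose tag symbols are constant on each group
and whose values form a word of $\mathcal C$.
A block has at most $2^{2h}$ patterns, and different patterns differ in at least four columns.

\medskip\noindent
\emph{Rows.}
Each word of $U\cup V$ gives a row as follows.
All rows have the symbol $1$ in the base.
The code part holds the word itself, with every position repeated $400$ times.
For $v\in V$, we fix pairwise different subsets $Y_v$ of the address part, each of size $150h$.
This is possible since $\binom{300h}{150h}\ge2^{150h}$.
Row $v$ has the symbol $1$ on $Y_v$ and the symbol $2$ in the rest of the address part.
The rows from $U$ have the symbol $1$ in the entire address part.
In the free columns, each row initially has its own tag
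and the value $\bot_U$ or $\bot_V$, according to its kind.

In the random experiment, each $u\in U$ independently draws at most one pair
of a block and a pattern for that block, each pair with probability $\lambda$.
The total probability is at most $n\,2^{2h}\lambda\le2^{-h}$.
If $u$ draws a pair, the pattern overwrites this block of its row.
Otherwise, the row is discarded.
Let $M'$ be the number of rows from $U$ that are kept.

For $X\in\X$, let $\widehat X$ be the corresponding set of $6000h$ columns of the code part.
The slots are
\begin{equation*}
  \Sl_{v,j}=\{B\cup\widehat X\cup Y_v\cup B_j\mid X\in\X\}
  \qquad\text{for } v\in V \text{ and } j\in[r].
\end{equation*}
They are pairwise disjoint and their members have cardinality $k$.
Different $X,X'\in\X$ satisfy $|X\cap X'|\le14h$ by Lemma~\ref{lem:code}~(i) and~(iii).
This proves~(i).

The members of $\Sl_{v,j}$ correspond to the neighbors $u$ of $v$.
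We put a member into the option with index $a\in\mathcal C$ if its neighbor drew block $B_j$
and the pattern with the tag symbols of $v$ and the values $a$.
This is a $(\lambda,L)$-menu.
To \emph{select} the option, we replace the values of row $v$ in $B_j$ by $a$.

\medskip\noindent
\emph{Agree sets.}
The rows from $V$ keep their tags, and a row from $U$ changes its tag in only one block.
Two rows of the same kind therefore agree in at most
\begin{equation*}
  |B|+400\cdot14h+300h+100h+2b=k-150h+b\le k-4
\end{equation*}
columns.
Now consider $v\in V$ and a row $u\in U$ that drew block $B_j$.
They agree on $B$, and in the address part exactly on $Y_v$.
In the code part, they agree in $6000h$ columns if they are neighbors,
and in at most $6000h-400$ otherwise.
They agree in no free column outside of $B_j$, since $u$ has the value $\bot_U$ there.
Inside of $B_j$, they agree either everywhere or in at most $b-4$ columns.
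Their agree set hence has at most $k-4$ elements,
unless they are neighbors and have the same pattern in $B_j$.
The agree sets arising in the latter case are exactly the members of the selected options.
\end{proof}

\section{Covering a Layer}
\label{sec:cover}

We now use many permuted copies of the frame to realize almost all of a given family
$\F\subseteq\binom{[n]}{k}$.
An option may only be selected if it lies inside of $\F$.
It does no harm to realize a set twice, but we prefer options with many new sets.
This preference has to grow as the new sets become rare.

Fix $0<\eps<1/2$ and $0<p<1$.
For each $n$, $k$, and $q$ as in Lemma~\ref{lem:frame}, fix one frame.
The asymptotic notation below may depend on $\eps$ and $p$,
but is uniform in $k$, $q$, and $\F$.
A \emph{random slot} is the image of a uniformly chosen slot under a uniform permutation of $[n]$.
We call $\F$ \emph{$p$-balanced} if a random slot $\Sl$ satisfies
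\begin{equation}
\label{eq:balanced}
  \Ev\!\left[\left(\frac{|\F\cap\Sl|}{\Delta}-p\right)^{\!2}\,\right]\le n^{-30}.
\end{equation}

\begin{lemma}
\label{lem:cover}
Let $\F\subseteq\binom{[n]}{k}$ and suppose that
\begin{enumerate}[\textup{(}a\textup{)}]
\item $\F$ is arbitrary, $p=1/2$, and $\theta=1/8$, or
\item $\F$ is $p$-balanced and $\theta=1-\eps$.
\end{enumerate}
Then there are relations in $[q]^n$, each realizing a subfamily of $\F$,
such that these subfamilies together miss at most $3N/n^3$ members of $\F$
and the total number of rows is at most
\begin{equation*}
  \frac{1+o(1)}{\theta\,(1-\eps)}\cdot\frac{2\Hb(p)\,N}{n\log q}.
\end{equation*}
\end{lemma}

\begin{proof}
\emph{The schedule.}
A fixed $k$-set lies in some slot of a uniformly permuted frame with probability
$\rho=Mr\Delta/\binom nk$.
Starting from $\sigma_1=1$, and for as long as $\sigma_g\ge n^{-3}$, define
\begin{equation*}
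  \kappa_g=1+\frac{1-p}{p\,\sigma_g},\quad
  z_g=\frac{\theta\log L}{\log\kappa_g},\quad
  \mu_g=\frac{z_g}{p\,\sigma_g\Delta},\quad
  \lambda_g=\frac{\mu_g}{\kappa_g},\quad
  \sigma_{g+1}=(1-\rho\mu_g)\,\sigma_g.
\end{equation*}
We have $1/p\le\kappa_g=O(n^3)$ and $\log L=\Theta(n)$. It follows that
\begin{equation}
\label{eq:sizes}
  \Omega(n/\log n)\le z_g\le O(n),\qquad
  \mu_g\Delta=O(n^4),\qquad
  \lambda_g\Delta=\frac{z_g}{p\,\sigma_g+1-p}=O(n).
\end{equation}
In particular, $\mu_g$ and $\lambda_g$ are exponentially small,
and $\lambda_g$ is admissible in Lemma~\ref{lem:frame}.
For every $g$, we have
$p\,(\sigma_g-\sigma_{g+1})\log\kappa_g=\theta Mr\log L/\binom nk$.
Since $\kappa_g$ is a decreasing function of $\sigma_g$, the left-hand sides add up to at most
\begin{equation*}
  \int_0^1p\,\log\!\left(1+\frac{1-p}{p\,\sigma}\right)\mathrm d\sigma
  =\int_0^p\log\frac{x+1-p}{x}\,\mathrm dx=\Hb(p).
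\end{equation*}
The number $G$ of steps in the schedule thus satisfies
\begin{equation}
\label{eq:rounds}
  GMr\le\frac{\Hb(p)\,N}{\theta\log L}.
\end{equation}

\medskip\noindent
\emph{The process.}
Initially, all members of $\F$ are \emph{open}.
In round $g\in[G]$, we apply a fresh uniform permutation of $[n]$ to the frame
and run the experiment of Lemma~\ref{lem:frame} with parameter $\lambda_g$.
For each slot $\Sl$, let $P_\Sl$ be the distribution on its subsets
that independently includes each open member with probability $\mu_g$,
each other member of $\F$ with probability $\lambda_g$, and no set outside of $\F$.

Let $\xi=|\F\cap\Sl|$ and let $x$ be the number of open members of $\Sl$.
The slot is \emph{typical} if $|x-\sigma_g\xi|\le\Delta/n^5$
and, in case (b), also $|\xi-p\Delta|\le\Delta/n^5$.
For every slot, we draw a set $T_\Sl$ with distribution $P_\Sl$.
For a typical slot, we do so by applying Lemma~\ref{lem:sampling} to its menu.
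The hypothesis of that lemma is verified below.
For any other slot, we draw $T_\Sl$ without looking at the menu.
If $T_\Sl$ is an option, we select it. Otherwise the slot \emph{fails} and we select nothing.
This gives a relation that realizes a subfamily of $\F$.
At the end of the round, the members of all sets $T_\Sl$ cease to be open,
whether or not the slot failed.

\medskip\noindent
\emph{Typical slots rarely fail.}
Condition on the earlier rounds and on the permutation, consider a typical slot,
and drop the index $g$.
If $T\subseteq\F\cap\Sl$ contains $Z\le3z$ open members, then
\begin{align}
  \ln\frac{P_\Sl(T)}{P_\lambda(T)}
  &=Z\ln\kappa+(x-Z)\ln\frac{1-\mu}{1-\lambda}-(\Delta-\xi)\ln(1-\lambda)\notag\\
  &\le Z\ln\kappa-(\mu-\lambda)\,x+\lambda\,(\Delta-\xi)+o(1).
  \label{eq:ratio}
\end{align}
Here we used $(1-\mu)/(1-\lambda)\le e^{-(\mu-\lambda)}$ and the fact that
$\mu Z$ and $\lambda^2\Delta$ are $o(1)$ by~(\ref{eq:sizes}).
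Under $P_\Sl$, the number $Z$ is binomially distributed with mean $\mu x$.

In case (a), we have $\mu x\le2z+o(1)$.
By a Chernoff bound, $Z\le3z$ holds except with probability $e^{-\Omega(n/\log n)}$.
Since $\lambda\Delta\le2z$ and $\ln\kappa\ge\ln2>2/3$, the bound~(\ref{eq:ratio})
is then at most $6z\ln\kappa=\frac34\ln L$.

In case (b), we have $\mu x=z+o(1)$,
so $Z\le(1+\eps/2)\,z$ holds except with probability $e^{-\Omega(n/\log n)}$.
The definition of $\kappa$ gives $(\mu-\lambda)\,p\sigma=\lambda\,(1-p)$.
The second and third term of~(\ref{eq:ratio}) thus cancel up to $O(\mu\Delta/n^5)=o(1)$.
What remains is at most $(1+\eps/2)(1-\eps)\ln L+o(1)$.

In both cases, Lemma~\ref{lem:sampling} applies with $\Gamma=L^{1-\eps/2}$
and $\eta\le e^{-\Omega(n/\log n)}$.
By~(\ref{eq:parameters}), we have $\Delta L^2\lambda^2\le n^4\,2^{-4h}$.
A typical slot therefore fails with probability $e^{-\Omega(n/\log n)}$.

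\medskip\noindent
\emph{Most slots are typical.}
Given the earlier rounds and the permutation, each $T_\Sl$ has distribution exactly $P_\Sl$.
An open set hence ceases to be open in round $g$ with probability $\rho\mu_g$.
It follows that each member of $\F$ is open at the start of round $g$ with probability $\sigma_g$.

Let $A,A'\in\F$ satisfy $|A\setminus A'|\ge h$, and let $\gamma=2^{-h}$.
Condition on $A$ being the image of a given slot member under the permutation.
The preimage of $A\setminus A'$ is then a uniform subset of that member, of size at least $h$.
For $A'$ to lie in a slot as well, this subset must avoid $B$.
By Lemma~\ref{lem:frame}~(i), that has probability at most $\gamma$.
If both sets are open, they thus both remain open in round $g$ with probability at most
\begin{equation*}
  1-2\rho\mu_g+\gamma\rho\mu_g\le(1-\rho\mu_g)^{2-\gamma},
\end{equation*}
by Bernoulli's inequality. No independence between the slots is needed for this.
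So both sets are open at the start of round $g$ with probability at most
\begin{equation*}
  \sigma_g^{2-\gamma}\le\sigma_g^2+\gamma\,\sigma_g\ln(1/\sigma_g)\le\sigma_g^2+\gamma.
\end{equation*}

The permutation of round $g$ is independent of the earlier rounds.
Given this permutation and a slot, $x$ therefore has mean $\sigma_g\xi$
and variance at most $\Delta+\gamma\Delta^2$.
By Chebyshev's inequality, $|x-\sigma_g\xi|>\Delta/n^5$ has exponentially small probability.
In case (b), a random slot has $|\xi-p\Delta|>\Delta/n^5$ with probability at most $n^{-20}$
by~(\ref{eq:balanced}).
Altogether, a uniformly chosen slot of round $g$ fails with probability $O(n^{-20})$.

\medskip\noindent
\emph{Counting the missed sets.}
A member of $\F$ is missed only if it is open at the end,
or if it was open when it was drawn in a failing slot.
The expected number of sets of the first type is at most $\sigma_{G+1}N\le N/n^3$.
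For a uniformly chosen slot of any round, we have $\Ev[Z^2]=O(n^8)$ by~(\ref{eq:sizes}).
By the Cauchy--Schwarz inequality, the slot contributes $O(n^{-6})$ sets of the second type
in expectation.
There are $O(N/n)$ slots in total by~(\ref{eq:rounds}).
The expected number of missed sets is hence at most $(1+o(1))N/n^3$.

The relations have $GM$ rows plus an expected number of at most $2^{-h}GM$ further rows.
By Markov's inequality, some outcome misses at most $3N/n^3$ sets
and uses at most $(1+1/n)\,GM$ rows.
The claim follows from~(\ref{eq:rounds}) and~(\ref{eq:parameters}).
\end{proof}

Random families are balanced with overwhelming probability.

\begin{lemma}
\label{lem:balanced}
Let $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ and let $\F$ contain each $k$-set
independently with probability $p$.
For $n$ sufficiently large, $\F$ fails to be $p$-balanced with probability at most $\exp(-N/(8n^{60}))$.
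\end{lemma}

\begin{proof}
Let $f(\F)$ be the left-hand side of~(\ref{eq:balanced}).
Its expectation is $p(1-p)/\Delta\le n^{-30}/2$.
A fixed set lies in a random slot with probability $\Delta/N$.
Adding or removing it thus changes $f$ by at most $2/N$.
Now apply McDiarmid's inequality with $x=n^{-30}/2$.
\end{proof}

\section{Size of the Armstrong Relations}
\label{sec:size}

We prove the three theorems together.
We begin with the lower bounds and then turn the covers from Section~\ref{sec:cover}
into representations.
For the uniform model $\K_n$, we put $p=1/2$, so that $\Hb(p)=1$.

We first note a property of the second model. With high probability,
\begin{equation}
\label{eq:extension}
  \text{for all $W\subseteq[n]$ with $|W|\le\lfloor n/2\rfloor-2$ and all $i\notin W$,
  some $A\in\F_{n,p}$ has $W\subseteq A$ and $i\notin A$.}
\end{equation}
Indeed, there are at most $n2^n$ pairs $(W,i)$ and each has $\Omega(n^2)$ candidates $A$.
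Property~(\ref{eq:extension}) implies that $\K_{n,p}$ is central.

\subsection{Lower Bound}

The classical counting argument charges a row for all of its entries.
We gain a factor of $2$ because a useful row copies about half of them from another row.

\begin{lemma}
\label{lem:count}
Let $1\le m\le2^n$ and $2\le q\le\infty$.
At most $2^{m(n/2+2)(\ell+4)}$ central key systems $\K$ have $s_q(\K)\le m$.
\end{lemma}

\begin{proof}
A column contains at most $m$ symbols, so we may assume $q\le2^n$, that is, $q=2^\ell$.
Take a relation with at most $m$ rows that represents $\K$.
Join two rows if their agree set is an antikey,
and choose a rooted spanning tree in each connected component.
The antikeys are then the maximal agree sets of pairs of rows in the same tree.
These agree sets do not change if we rename the symbols separately for each tree and column.
We do so such that every root becomes $(1,\dots,1)$,
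and we add isolated roots until the forest has $m$ vertices.

List the vertices with parents before their children.
For each vertex, we record its parent or that it is a root, which gives at most $2^n$ possibilities.
For a non-root, we also record the agree set with the parent
and the at most $n/2+2$ entries outside of this set.
These data determine $\K$.
They have at most $2^{2n+(n/2+2)\ell}\le2^{(n/2+2)(\ell+4)}$ possible values per vertex.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:order}--\ref{thm:binomial}]
Every outcome of $\K_n$ has probability at most $2^{1-N}$.
By Chebyshev's inequality, $|\F_{n,p}|$ differs from $pN$ by at most $N^{2/3}$
with high probability, and each such outcome has probability $2^{-\Hb(p)N+O(N^{2/3})}$.
In both models, we may therefore restrict our attention to central outcomes
of probability at most $2^{-\Hb(p)N+O(N^{2/3})}$. Let
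\begin{equation*}
  m_q=\left\lfloor\frac{(1-1/n)\,\Hb(p)\,N}{(n/2+2)(\ell+4)}\right\rfloor.
\end{equation*}
By Lemma~\ref{lem:count}, those with $s_q\le m_q$ have total probability $2^{-\Omega(N/n)}$.
This event is the same for all $q\ge2^n$.
A union bound over $q\le2^n$ shows that, with high probability,
\begin{equation*}
  s_q>m_q=(1-o(1))\,\frac{2\Hb(p)\,N}{n\,(\ell+4)}\qquad\text{for all } 2\le q\le\infty.
\end{equation*}
This proves Theorem~\ref{thm:order}~(ii).
For $q_1$ large enough, it also gives the lower bound in Theorem~\ref{thm:constant},
and it gives both statements for $\K_{n,p}$.
A relation that satisfies exactly $\Sigma_{n,p}$ represents $\K_{n,p}$,
since $Z$ is a key if and only if $Z\to i$ holds for all $i$.
The bounds thus apply to such relations as well.
\end{proof}

\subsection{Order of Magnitude}

\begin{proof}[Proof of Theorem~\ref{thm:order}~(i)]
Let $\eps=1/4$ and $q_0=q_\eps$, and suppose first that $q_0\le q\le2^{c_\eps n}$.
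For each of the at most four values $k\in I$,
apply Lemma~\ref{lem:cover}~(a) to the antikeys of cardinality $k$.
This uses $O(N/(n\log q))$ rows and misses $O(N/n^3)$ antikeys.
For each missed antikey $A$, add a relation of two rows that agree exactly on $A$.
Since $\log q\le n$, the total number of rows is still $O(N/(n\log q))$.

Merge all these relations by Lemma~\ref{lem:glue}.
Every antikey is an agree set of the result.
Every other agree set has at most $\max I-4\le\lfloor n/2\rfloor-2$ elements.
As $\K$ is central, such a set contains no member of $\K$, so it lies in an antikey.
The relation thus represents $\K$.

For $q>2^{c_\eps n}$, including $q=\infty$,
we use the relation for the domain size $\lfloor2^{c_\eps n}\rfloor$.
It has $O(N/n^2)$ rows.
\end{proof}

\subsection{The Leading Constant}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:constant} and~\ref{thm:binomial}]
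Choose $0<\eps<1/2$ with $2/(1-\eps)^2<2+\delta$, and let $c=c_\eps$ and $q_1\ge q_\eps$.
We claim that in both models, with high probability, the family $\A$ of antikeys
has the following property.
For some $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$,
at most $2^{2n/3}$ members of $\A$ lie outside of $\F=\A\cap\binom{[n]}{k}$,
and $\F$ is $p$-balanced for the frames of all $q_1\le q\le2^{cn}$.

For $\K_{n,p}$, this follows from Lemma~\ref{lem:balanced} and a union bound over $q$.
For $\K_n$, the first part is Lemma~\ref{lem:korshunov}~(ii).
By Lemma~\ref{lem:balanced} with $p=1/2$, the number of antichains that satisfy
the first part for some $k$, but not the second, is at most
\begin{equation*}
  2\cdot2^n\cdot2^N\exp\!\left(-\frac{N}{8n^{60}}\right)\cdot(2^n+1)^{2^{2n/3}}=o(2^N).
\end{equation*}
The four factors account for $k$, for $q$, for $\F$, and for $\A\setminus\F$.
There are at least $2^N-1$ key systems, so the claim follows.

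Apply Lemma~\ref{lem:cover}~(b) to $\F$.
Add two rows for each missed member of $\F$ and for each member of $\A\setminus\F$.
These are $O(N/n^3)=o(N/(n\log q))$ additional rows.
With high probability, the key system is also central.
Merging as in the previous proof then gives a representation with at most
\begin{equation*}
  \frac{1+o(1)}{(1-\eps)^2}\cdot\frac{2\Hb(p)\,N}{n\log q}
  \le(2\Hb(p)+\delta)\,\frac{N}{n\log q}
\end{equation*}
rows.

It remains to treat the functional dependencies.
Consider a relation built for $\K_{n,p}$ in this proof or in the previous one.
Its agree sets are the members of $\F_{n,p}$
and some sets with at most $\lfloor n/2\rfloor-2$ elements.
By~(\ref{eq:extension}), each of the latter is an intersection of members of $\F_{n,p}$.
It therefore violates no dependency that all these members respect.
Hence the relation satisfies exactly $\Sigma_{n,p}$.
\end{proof}

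\section{Conclusion}
\label{sec:conclusion}

For almost all key systems, the counting bound on the size of an Armstrong relation
is tight up to a constant factor.
This holds for all domain sizes from an absolute constant to infinity.
For growing subexponential domains, the minimum is $(2+o(1))\,N/(n\log q)$.
Informally, a row of an optimal table shares half of its entries with other rows,
and the other half stores the key system at full capacity.

The leading constant remains undetermined at both ends of the range.
For unbounded domains, our construction is limited by the number of nearest neighbors in the code,
and not by the number of available symbols.
For fixed $q$, we made no attempt to optimize $q_0$.
It would be interesting to know the smallest domain
over which almost all key systems have an Armstrong relation at all.
Another direction is the uniform distribution on all systems of functional dependencies,
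for which one would need a counterpart of Lemma~\ref{lem:korshunov}.

\end{document}
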